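\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\kRP}{\mathcal{R}^{Ric_k>0}}
\newcommand{\oI}{\mathring{I}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[H-space and loop space structures via conformal change]{H-space and loop space structures for intermediate curvatures via conformal change}
\author{Claude}
\date{Autonomous unpublished manuscript}

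\begin{abstract}
Walsh and Wraith proved that, for $n\ge 3$ and $2\le k\le n$, the metrics of $k$-positive Ricci curvature on $S^n$ form a homotopy commutative, homotopy associative $H$-space, in which the component of the round metric is weakly equivalent to an $n$-fold loop space. We give a short proof. Its one curvature computation shows that if $u^6g$ and $v^6g$ have $k$-positive Ricci curvature, then so does $(u+v)^6g$. This lets us work up to conformal change, where a suboperad of the little cubes operad acts simply by rescaling and inserting.
\end{abstract}

\maketitle

\section{Introduction}

A space of Riemannian metrics satisfying a curvature condition is usually studied through its homotopy and homology groups. On the sphere one can ask for more, because the connected sum suggests a way of multiplying two metrics. This paper is about such multiplications, for a family of conditions lying between positive scalar and positive Ricci curvature.

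An \emph{$H$-space} is a space $Z$ with a map $m:Z\times Z\to Z$ and a point $e$ such that $m(e,\cdot)$ and $m(\cdot,e)$ are homotopic to the identity. It is \emph{homotopy commutative}, or \emph{homotopy associative}, if the two sides of the corresponding law are homotopic maps. The basic examples are the \emph{$n$-fold loop spaces} $\Omega^nY$ of based maps $S^n\to Y$.

For positive scalar curvature on $S^n$, $n\ge3$, Walsh \cite{Wa} constructed an $H$-space structure and showed that the component of the round metric is weakly equivalent to an $n$-fold loop space. When $n\ge6$, Ebert and Randal-Williams \cite{ERW} showed that this component is even an infinite loop space, and Frenck \cite{Fr} has found $H$-space structures for other manifolds. Walsh and Wraith \cite{WW} extended the results of \cite{Wa} to the following condition, due to Wolfson \cite{Wo}.

\begin{definition}
A metric has \emph{$k$-positive Ricci curvature}, written $Ric_k>0$, if at each point the $k$ lowest eigenvalues of its Ricci tensor have positive sum.
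\end{definition}

Let $\kRP(S^n)$ be the space of such metrics on $S^n$, with the $C^\infty$ topology. We give a new proof of the main results of \cite{WW}. In all three statements, $n\ge 3$ and $2\le k\le n$.
\medskip

\noindent{\bf Theorem A.} {\em The space $\kRP(S^n)$ is a homotopy commutative, homotopy associative $H$-space.}
\medskip

\noindent{\bf Corollary B.} {\em Its fundamental group at the round metric is abelian.}
\medskip

\noindent{\bf Theorem C.} {\em The path component of the round metric in $\kRP(S^n)$ has the weak homotopy type of an $n$-fold loop space.}
\medskip

The proof in \cite{WW} builds connected sums that depend continuously on the input metrics. It needs a rounding theorem, tubes obtained by solving and smoothing an ODE, and diffeomorphisms that carry each connected sum back to the standard sphere. The $H$-space axioms are checked one at a time, and Theorem C needs a further construction indexed by trees with edge lengths.

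These steps become unnecessary if one asks only that a metric be \emph{conformal} to one with $Ric_k>0$. Up to conformal change, a connected sum of spheres is formed by placing shrunken copies of the given metrics side by side in $\R^n$. This is an explicit formula, and it obeys the operad axioms exactly. The necks are contained in a conformal factor which only has to exist. Two such factors can be added (Lemma \ref{sum}), so forgetting the factor does not change the homotopy type. The same lemma produces the necks. The only substantial result we quote is May's recognition theorem, which is used for Theorem C as in \cite{Wa,WW}.

Several of the ingredients have precedents. For scalar curvature, the convexity of the set of good conformal factors, and the resulting passage to conformal classes, appear in Akutagawa--Botvinnik \cite[Section 7]{AB}; see \cite{FK} for a recent application. Lemma \ref{sum} is a variant of convexity arguments from fully nonlinear conformal geometry, such as \cite[Theorem 3.1]{GV} and \cite[Lemma A.1]{LNW}. Cylindrical necks were made by conformal change by Micallef and Wang \cite{MW}, and later in \cite{GMS} and \cite[Section 6]{Ho}. Proposition \ref{model} plays the part of the parametrized surgery theorem of Korda\ss{} \cite{Ko} at a point. None of these results is assumed. What we add is the operad of Definition \ref{operad} and its action, together with the derivation of all the geometry from Lemma \ref{sum}.

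Section \ref{spaces} replaces $\kRP(S^n)$ by a homotopy equivalent space $\cX$ of metrics on $\R^n$. Section \ref{Hspace} constructs the operad action on $\cX$ and deduces Theorem A and Corollary B. Section \ref{loops} proves Theorem C and extends the argument to other curvature conditions. The method needs the cylinder $\R\times S^{n-1}$ to satisfy the condition, so it says nothing about the question in \cite{WW} concerning positive Ricci curvature.

\section{Spaces of $k$-positive Ricci metrics}\label{spaces}

Fix $n\ge3$ and $2\le k\le n$, and call a metric \emph{admissible} if it has $Ric_k>0$. Admissibility is invariant under isometries and constant rescaling. Over a compact set it is preserved by $C^2$-small perturbations, a fact we refer to as \emph{openness}.

\begin{lemma}[Sum lemma]\label{sum}
Let $g$ be a metric and let $u,v$ be positive functions. If $u^6g$ and $v^6g$ are admissible at a point, then so is $(u+v)^6g$.
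\end{lemma}

\begin{proof}
The metric $v^6g$ is admissible at a point if and only if
\[
F_\Pi(v):=v\,\tr_\Pi\Ric(v^6g)>0
\]
for every tangent $k$-plane $\Pi$ there, the trace being taken with respect to $g$. Substituting $f=3\log v$ in the standard formula
\[
\Ric(e^{2f}g)=\Ric(g)-(n-2)(\nabla^2f-df\otimes df)-\bigl(\Delta f+(n-2)|df|^2\bigr)g
\]
gives $F_\Pi(v)=L(v)-3q(dv)/v$, where
\begin{align*}
L(v)&=v\tr_\Pi\Ric(g)-3(n-2)\tr_\Pi\nabla^2v-3k\Delta v,\\
q(\xi)&=k(3n-7)|\xi|^2-4(n-2)\bigl|\xi|_\Pi\bigr|^2 .
\end{align*}
Here $L$ is linear. Since $k\ge2$ and $n\ge3$, the quadratic form $q$ satisfies $q(\xi)\ge(2n-6)|\xi|^2\ge0$. Any quadratic form obeys the identity
\begin{equation}\label{CS}
\frac{q(\xi)}{u}+\frac{q(\eta)}{v}-\frac{q(\xi+\eta)}{u+v}=\frac{uv}{u+v}\,q\Bigl(\frac{\xi}{u}-\frac{\eta}{v}\Bigr).
\end{equation}
Hence $F_\Pi(u+v)\ge F_\Pi(u)+F_\Pi(v)>0$.
\end{proof}

We regard metrics on subsets of $\R^n$ as matrix-valued functions, and write $\delta$ for the Euclidean metric. Put
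\[
\kappa(x)=|x|^{-1/3},\qquad \theta(x)=4(1+|x|^2)^{-2}.
\]
Then $g_0=\theta\delta$ is the round metric on $S^n=\R^n\cup\{\infty\}$, and $\kappa^6\delta$ is the cylinder $\R\times S^{n-1}$. The cylinder has Ricci eigenvalues $0,n-2,\dots,n-2$, so it is admissible. Both metrics are given by the same formulae in the chart $y=x/|x|^2$ about $\infty$. Fix a smooth $\chi:\R^n\to[0,1]$ with $\chi=1$ for $|x|\le1$ and $\chi=0$ for $|x|\ge2$, and set $\chi_r(x)=\chi(x/r)$.

If $h$ is a metric near $0$ with $h(0)=\delta$, then
\begin{equation}\label{blowup}
h(r\,\cdot)\longrightarrow\delta\quad\text{in } C^2(\{|x|\le2\})\quad\text{as } r\to0,
\end{equation}
at a rate depending only on a $C^2$ bound for $h$. Note also that the dilation $x\mapsto rx$ pulls $\kappa^6h$ back to $\kappa^6h(r\,\cdot)$.

\begin{lemma}[Neck lemma]\label{neck}
Let $h$ be a metric and $w$ a positive function on a closed ball $B$ centred at $0$, with $h(0)=\delta$ and $w^6h$ admissible. Then there are $\epsilon,\rho,\sigma>0$ such that the function
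\[
v=(1-\chi_\sigma)w+\epsilon\chi_\rho\kappa
\]
equals $w$ near $\partial B$, equals $\epsilon\kappa$ for $0<|x|\le\sigma$, and makes $v^6h$ admissible on $B\setminus\{0\}$. The same constants work for all pairs $(h',w')$ with $h'(0)=\delta$ that are sufficiently $C^2$-close to $(h,w)$.
\end{lemma}

\begin{proof}
Let $A=\{1\le|x|\le2\}$. By \eqref{blowup} and openness, $\kappa^6h(r\,\cdot)$ is admissible on $A$ for all small $r$. So we may choose $\rho$, with $2\rho$ less than the radius of $B$, such that $\kappa^6h$ is admissible for $0<|x|\le2\rho$.

Next consider $(w+\epsilon\chi_\rho\kappa)^6h$. It is admissible for $0<|x|\le\rho$ by Lemma \ref{sum}. If $\epsilon$ is small, it is admissible on the rest of $B\setminus\{0\}$ by openness. Fix such an $\epsilon$.

Finally let $2\sigma<\rho$. The metric $v^6h$ agrees with the previous one for $|x|\ge2\sigma$, and with $\epsilon^6\kappa^6h$ for $|x|\le\sigma$. On the annulus in between, dilation by $\sigma$ identifies it with the metric
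\[
\bigl(\epsilon\kappa+\sigma^{1/3}(1-\chi)\,w(\sigma\,\cdot)\bigr)^6\,h(\sigma\,\cdot)
\]
on $A$. This tends to $\epsilon^6\kappa^6\delta$ in $C^2(A)$ as $\sigma\to0$, so it is admissible for small $\sigma$.

The choice of $\rho$ needs only a $C^2$ bound for $h$, so it can be made to serve for all nearby $h'$. This proves the last assertion on $0<|x|\le\sigma$. On the compact remainder of $B$ it follows from openness.
\end{proof}

\begin{cor}\label{cap}
There is a smooth positive function $\omega$ on $\R^n$ such that $\omega^6\delta$ is admissible and $\omega=\kappa$ for $|x|\ge1$.
\end{cor}

\begin{proof}
Apply Lemma \ref{neck} in the chart $y$ to the round metric, with $h=\delta$ and $w=\theta^{1/6}$. This gives an admissible metric on $\R^n$ which is conformal to $\delta$ and equals $\epsilon^6\kappa^6\delta$ for $|x|\ge1/\sigma$. Divide by $\epsilon^6$ and push forward by $x\mapsto\sigma x$.
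\end{proof}

The rescaled function $\omega_\tau(y)=\tau^{-1/3}\omega(y/\tau)$ equals $\kappa$ for $|y|\ge\tau$, and $\omega_\tau^6\delta$ is isometric to $\omega^6\delta$. Thus replacing $\kappa$ by $\omega_\tau$ caps off a cylindrical end.

We can now define the space on which the operad will act. Let $I=[-1,1]^n$, with interior $\oI$.

\begin{definition}
Let $\cX$ be the space of metrics $h$ on $\R^n$ such that $h=\delta$ outside $\oI$ and $v^6h$ is admissible for some smooth positive function $v$ with $v=\kappa$ outside $\oI$. We call such a $v$ a \emph{witness} for $h$. It is not part of the data.
\end{definition}

For example, $\omega$ is a witness for $\delta$. Through $h\mapsto\theta h$ we view $\cX$ as a space of metrics on $S^n$, with the $C^\infty$ topology. Write $\cR=\kRP(S^n)$. Let $\cA$ be the space of metrics on $S^n$ that are conformal to an admissible metric, and let $\cA_0\subset\cA$ consist of those that agree with $g_0$ at the point $\infty$. Capping off the end of $v^6h$ in the chart $y$ shows that $\cX\subset\cA_0$.

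\begin{proposition}\label{model}
The inclusions $\cR\subset\cA\supset\cA_0\supset\cX$ are homotopy equivalences. All four spaces contain $g_0$.
\end{proposition}

We use two elementary facts, here and again in Section \ref{Hspace}.
\begin{enumerate}
\item[(a)] An inclusion $Y\subset Z$ is a homotopy equivalence if there is a homotopy $H_t:Z\to Z$ with $H_0=\mathrm{id}$, $H_t(Y)\subset Y$ and $H_1(Z)\subset Y$. Indeed, $H_1$ is a homotopy inverse.
\item[(b)] Let $Z$ be metrizable, and consider a property of pairs $(z,\tau)$. Suppose that each point of $Z$ has a neighbourhood $U$ such that the property holds on $U\times(0,\tau_U]$ for some $\tau_U>0$. Then it holds along the graph of a continuous function $\tau:Z\to(0,\infty)$. To see this, combine the numbers $\tau_U$ by a partition of unity.
\end{enumerate}

\begin{proof}[Proof of Proposition \ref{model}]
In each step we construct a homotopy as in (a).
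\smallskip

\noindent{\it Step 1: $\cR\subset\cA$.} By openness, $\cA$ is covered by open sets $U_i$, each with a single function $v_i$ such that $v_i^6g$ is admissible for all $g\in U_i$. Take a locally finite subordinate partition of unity $\phi_i$, and put $v_g=\sum_i\phi_i(g)v_i$. By Lemma \ref{sum}, the homotopy $H_t(g)=(1-t+tv_g)^6g$ ends in $\cR$ and preserves $\cR$.
\smallskip

\noindent{\it Step 2: $\cA_0\subset\cA$.} View $S^n$ as the unit sphere in $\R^n\times\R$, with $\infty=(0,1)$. For $M\in GL_n(\R)$, the diffeomorphism $f_M(z,s)=(Mz,s)/|(Mz,s)|$ fixes $\infty$ and has derivative $M$ there. Let $G$ be the matrix of $g$ at $\infty$. Then $H_t(g)=f_{G^{-t/2}}^*\,g$ is a deformation retraction of $\cA$ onto $\cA_0$.
\smallskip

\noindent{\it Step 3: $\cX\subset\cA_0$.} We make $g$ round near $\infty$, and then shrink everything else into the cube. For $0<\tau\le1/(2\sqrt n)$ and $t\in[0,1]$, set
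\[
g_{\tau,t}=g+t\chi_\tau(y)(g_0-g).
\]
The cut-off is supported outside $\oI$, so $g_{\tau,t}=g$ when $g\in\cX$. For $0<s\le1$, let $D_sg$ be the push-forward of $g$ by the M\"obius map $x\mapsto sx$, multiplied by the positive function that makes $D_sg_0=g_0$. Then $D_s$ preserves $\cA_0$. It also preserves $\cX$: it sends $h$ to $h(\cdot/s)$, and a witness $v$ for the former gives the witness $s^{-1/3}v(\cdot/s)$ for the latter.

We claim that each point of $\cA_0$ has a neighbourhood $U$ such that, for all sufficiently small $\tau$,
\begin{equation}\label{claim}
g_{\tau,t}\in\cA_0\quad\text{and}\quad D_\tau g_{\tau,1}\in\cX\qquad\text{for all } g\in U,\ t\in[0,1].
\end{equation}
Granting this, (b) provides a continuous function $\tau=\tau(g)$ for which \eqref{claim} holds. The required homotopy is $g_{\tau,t}$ for $t$ from $0$ to $1$, followed by $D_sg_{\tau,1}$ for $s$ from $1$ down to $\tau$.

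To prove the claim, work in the chart $y$ and write $g=\theta h$, so that $h(0)=\delta$. If $U$ is small, then $h$ is $C^2$-bounded on the unit ball uniformly over $U$, and one conformal factor makes every $g\in U$ admissible. Write the resulting metrics as $w^6h$. After shrinking $U$, Lemma \ref{neck} modifies $w$ inside the unit ball to a single function $v$, equal to $\epsilon\kappa$ for $0<|y|\le\sigma$, such that $v^6h$ is admissible on $S^n\setminus\{\infty\}$ for every $g\in U$.

Let $2\tau\le\sigma$ and $h_t=h+t\chi_\tau(\delta-h)$. Let $v_\tau$ be obtained from $v$ by replacing $\epsilon\kappa$ with $\epsilon\omega_\tau$ on $|y|\le\sigma$. Then $v_\tau^6h_t$ is a smooth metric on $S^n$, conformal to $g_{\tau,t}$. For $|y|\ge2\tau$ it equals $v^6h$. On $|y|\le2\tau$, dilation by $\tau$ identifies it with the metric
\[
\epsilon^6\omega^6\bigl(h(\tau\,\cdot)+t\chi\,(\delta-h(\tau\,\cdot))\bigr)
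\]
on $|y|\le2$. By \eqref{blowup}, this tends to $\epsilon^6\omega^6\delta$ in $C^2$ as $\tau\to0$, uniformly in $t$ and $g$. So $v_\tau^6h_t$ is admissible for small $\tau$, and $g_{\tau,t}\in\cA_0$.

Finally, $v^6h_1$ equals $v_\tau^6h_1$ for $|y|\ge\tau$. For $0<|y|\le\tau$, that is, for $|x|\ge1/\tau$, it is $\epsilon^6$ times the cylinder, and there $g_{\tau,1}=g_0$. Dividing it by $\epsilon^6$ and pushing forward by $x\mapsto\tau x$ gives an admissible metric on $\R^n$ which is conformal to $D_\tau g_{\tau,1}$ and equals the cylinder for $|x|\ge1$. Hence $D_\tau g_{\tau,1}\in\cX$.
\end{proof}

\section{$H$-space structures}\label{Hspace}

We first recall the little cubes operad $\cC_n$ \cite[Section 4]{May}. A point of $\cC_n(j)$ is a tuple $c=(c_1,\dots,c_j)$ of maps $c_i(x)=p_i+M_ix$, with each $M_i$ a positive diagonal matrix, such that the sets $c_i(I)$ lie in $I$ and have disjoint interiors. The composite $\gamma(c;d_1,\dots,d_j)$ is the tuple of all the maps $c_i\circ d_{il}$. The unit $1\in\cC_n(1)$ is the identity map, $\cC_n(0)$ is a point $*$, and the symmetric group $\Sigma_j$ acts by relabelling. The space $\cC_n(j)$ is homotopy equivalent to the configuration space of $j$ points in $\R^n$ \cite[Theorem 4.8]{May}, so it is path connected.

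We keep those configurations whose complement carries an admissible conformally flat metric with cylindrical ends.

\begin{definition}\label{operad}
Let $\cP(j)\subset\cC_n(j)$ consist of those $c$ for which each $M_i$ is a scalar matrix and there is a smooth positive function $u$ on $\R^n\setminus\{p_1,\dots,p_j\}$ such that:
\begin{enumerate}
\item[(i)] $u^6\delta$ is admissible;
\item[(ii)] $u=\kappa$ outside $\oI$;
\item[(iii)] $u=a_i\,\kappa\circ c_i^{-1}$ on $c_i(I)\setminus\{p_i\}$, for some constants $a_i>0$.
\end{enumerate}
Again we call $u$ a \emph{witness}.
\end{definition}

For $c\in\cP(j)$ and $h_1,\dots,h_j\in\cX$, define
\begin{equation}\label{action}
c(h_1,\dots,h_j)=\delta+\sum_{i=1}^j(h_i-\delta)\circ c_i^{-1}.
\end{equation}
This is the metric that equals $h_i\circ c_i^{-1}$ on the $i$th little cube and $\delta$ elsewhere.

\begin{proposition}\label{acts}
The spaces $\cP(j)$ form a suboperad of $\cC_n$, and \eqref{action} is an action of $\cP$ on $\cX$ with basepoint $\delta$.
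\end{proposition}

\begin{proof}
The functions $\kappa$ and $\omega$ are witnesses for $1$ and $*$, and $\cP(j)$ is $\Sigma_j$-invariant. Let $u$ be a witness for $c\in\cP(j)$, let $v_i$ be a witness for $h_i\in\cX$, and put $h=c(h_1,\dots,h_j)$. Define
\[
v=a_i\,v_i\circ c_i^{-1}\ \text{ on } c_i(I),\qquad v=u\ \text{ elsewhere}.
\]
Away from the points $p_i$ we have $v=u+\sum_ia_i(v_i-\kappa)\circ c_i^{-1}$, so $v$ is well defined and smooth across the faces of the cubes. On $c_i(I)$ the metric $v^6h$ is a constant multiple of $(c_i)_*(v_i^6h_i)$, and elsewhere it is $u^6\delta$. It is therefore admissible. Since $v=\kappa$ outside $\oI$, we conclude that $h\in\cX$.

If instead the $v_i$ are witnesses for elements $d_i\in\cP(j_i)$, the same argument, with every $h_i=\delta$, shows that $v$ is a witness for $\gamma(c;d_1,\dots,d_j)$. So $\cP$ is a suboperad.

Formula \eqref{action} does not involve the witnesses. It is continuous, unital and equivariant, and it is associative because $(c_i\circ d_{il})^{-1}=d_{il}^{-1}\circ c_i^{-1}$.
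\end{proof}

\begin{proposition}\label{En}
Each inclusion $\cP(j)\subset\cC_n(j)$ is a homotopy equivalence.
\end{proposition}

\begin{proof}
Given $c\in\cC_n(j)$, choose a closed ball $B$ about $0$ such that the balls $p_i+B$ are disjoint and lie in $\oI$. Apply Lemma \ref{neck} to each of the pairs $(\delta,\omega(p_i+\cdot))$ on $B$. This modifies $\omega$ inside these balls to a function $u$ which satisfies (i) and (ii), and which is a constant multiple of $\kappa(x-p_i)$ for $0<|x-p_i|\le\sigma_i$. Hence the maps $x\mapsto p_i+rx$ form an element of $\cP(j)$ whenever $r\sqrt n\le\min_i\sigma_i$. By the last assertion of Lemma \ref{neck}, the same $\sigma_i$ serve for all configurations near $c$.

By (b), we can therefore choose such an $r=r(c)$ continuously on $\cC_n(j)$, and no larger than any diagonal entry of any $M_i$. Replace each $M_i$ by $(1-t)M_i+t\,r(c)\,\mathrm{Id}$. This homotopy shrinks the cubes about their centres and ends in $\cP(j)$. It preserves $\cP(j)$, because a witness remains a witness as the cubes shrink. Now apply (a).
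\end{proof}

\begin{proof}[Proof of Theorem A]
By Proposition \ref{En}, each $\cP(j)$ is non-empty and path connected. Hence any two of its elements induce homotopic maps $\cX^j\to\cX$. Choose $c\in\cP(2)$ and set $m(h_1,h_2)=c(h_1,h_2)$.

The maps $m(\delta,\cdot)$, $m(\cdot,\delta)$ and the identity are induced by the elements $\gamma(c;*,1)$, $\gamma(c;1,*)$ and $1$ of $\cP(1)$. The map $m$ and its opposite are induced by $c$ and its relabelling in $\cP(2)$. The two triple products are induced by $\gamma(c;c,1)$ and $\gamma(c;1,c)$ in $\cP(3)$. So $\cX$ is a homotopy commutative, homotopy associative $H$-space with unit $\delta$.

Proposition \ref{model} gives inverse homotopy equivalences $f:\cX\to\cR$ and $f':\cR\to\cX$ under which the components of $\delta$ and $g_0$ correspond. The product $f\circ m\circ(f'\times f')$ on $\cR$ then has the same properties, with unit $g_0$.
\end{proof}

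\begin{proof}[Proof of Corollary B]
We have $\pi_1(\cR,g_0)\cong\pi_1(\cX,\delta)$. The homotopies above all fix the basepoint, since $c(\delta,\dots,\delta)=\delta$ for every $c$. So $m_*:\pi_1\times\pi_1\to\pi_1$ is a homomorphism that restricts to the identity on each factor, and this forces $\pi_1(\cX,\delta)$ to be abelian.
\end{proof}

\section{Loop space structures}\label{loops}

\subsection{The recognition principle}
We use the following form of the recognition principle of Boardman--Vogt \cite{BV} and May.

\begin{theorem}[{\cite[Theorem 13.1]{May}}]\label{recognition}
Let $\cP\to\cC_n$ be a morphism of operads, with $\cP(0)$ a point, such that each map $\cP(j)\to\cC_n(j)$ is a homotopy equivalence. Then every path connected $\cP$-space is weakly homotopy equivalent to an $n$-fold loop space.
\end{theorem}

May also asks that $\Sigma_j$ act freely on $\cP(j)$, which follows from the existence of the morphism. His cofibration conditions on the basepoint and the operad unit can always be arranged, by replacing the operad and the space with the realizations of their singular complexes. This functor preserves finite products and weak homotopy types.

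\begin{proof}[Proof of Theorem C]
Let $\cX_0$ be the path component of $\delta$ in $\cX$. Since $c(\delta,\dots,\delta)=\delta$, the action of Proposition \ref{acts} restricts to $\cX_0$. By Proposition \ref{En} and Theorem \ref{recognition}, $\cX_0$ is weakly equivalent to an $n$-fold loop space. By Proposition \ref{model}, it is homotopy equivalent to the path component of $g_0$ in $\kRP(S^n)$.
\end{proof}

\subsection{Other curvature conditions}
Walsh and Wraith ask whether their results extend to other conditions that allow connected sums. The proof above applies to any open convex $O(n)$-invariant cone $K$ of algebraic curvature tensors that contains the curvature tensor of the cylinder, with $n\ge3$. Examples are positive isotropic curvature for $n\ge4$, and positive $p$-curvature for $p\le n-3$.

Indeed, averaging the cylinder over the $n$ coordinate directions shows that the round metric satisfies $K$, so only Lemma \ref{sum} needs a new proof. Let $\wedge$ be the Kulkarni--Nomizu product, normalized so that the unit sphere has curvature $\frac12g\wedge g$. For $\alpha>0$,
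\[
v^{1-2/\alpha}\Rm(v^{2/\alpha}g)=v\Rm(g)-\frac1\alpha\,g\wedge\nabla^2v-\frac{q(dv)}{\alpha^2v},
\]
where now $q(\xi)=g\wedge\bigl(\tfrac12|\xi|^2g-(1+\alpha)\,\xi\otimes\xi\bigr)$. When $\alpha=0$ and $|\xi|=1$, the tensor $q(\xi)$ is the curvature of the cylinder. So for a sufficiently small $\alpha>0$, the form $q$ takes all its values in $\overline K$. Identity \eqref{CS} and the inclusion $K+\overline K\subset K$ then give Lemma \ref{sum} with exponent $2/\alpha$. With $6$ and $1/3$ replaced by $2/\alpha$ and $\alpha$ throughout, the proofs of Theorem A, Corollary B and Theorem C go through unchanged.

\end{document}
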